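\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Mod}{Mod}

\title{When is the skeleton of a Hurwitz space a space of tropical admissible covers?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavalieri, Markwig and Ranganathan map the Berkovich skeleton of a Hurwitz space onto a moduli space of tropical admissible covers by a face morphism, which need not be injective. We prove that, for targets of genus $0$ and $1$, every connected Hurwitz space has a finite \'etale cover, again a connected Hurwitz space, for which this morphism is an isomorphism. No monodromy data are added to the tropical covers. For the full Hurwitz space and targets of any genus, we prove that the morphism is an isomorphism in degree at most two, and in only finitely many other cases.
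\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Abramovich, Caporaso and Payne \cite{ACP} identified the skeleton of $\overline{\cM}_{h,n}$ with the moduli space of tropical curves. For Hurwitz spaces, Cavalieri, Markwig and Ranganathan \cite{CMR} obtained a surjection from the skeleton to the space of tropical admissible covers, and observed that it can fail to be injective. We show that for targets of genus at most one, a finite cover removes this failure. We also determine, up to finitely many cases, when there is no failure to begin with.

\subsection{Results}
We work over the trivially valued field $\mathbb C$. Let $\vec\mu=(\mu^1,\dots,\mu^n)$ be partitions of $d$, with $2h-2+n>0$. Simple branch points are included among the $\mu^i$. The stack $\cH_{g\to h,d}(\vec\mu)$ parametrizes connected degree $d$ covers of $n$-pointed genus $h$ curves with these profiles and no other branching. As in \cite{CMR}, all preimages of the marked points are labelled.

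For a union $\cH$ of connected components, let $\Sigma(\cH)$ be the skeleton defined by the normalized admissible cover compactification \cite{ACV}. Let $\cH^{trop}$ be the subcomplex of $\cH^{trop}_{g\to h,d}(\vec\mu)$ formed by the tropicalizations of the points of $\cH^{an}$. By \cite[Theorem~1]{CMR}, tropicalization factors as
\[
\cH^{an}\longrightarrow\Sigma(\cH)\xrightarrow{\ trop_\Sigma\ }\cH^{trop},
\]
where $trop_\Sigma$ is surjective and maps each cone isomorphically onto a cone.

\begin{theorem}\label{thm:virtual}
Let $h\le1$ and let $\cH$ be any connected component of $\cH_{g\to h,d}(\vec\mu)$. There are a connected component $\cH'$ of a Hurwitz space with the same $h$ and $n$, and a finite \'etale map $\cH'\to\cH$ over $\cM_{h,n}$, such that
\[
trop_\Sigma\colon\Sigma(\cH')\longrightarrow(\cH')^{trop}
\]
is an isomorphism, as is its extension to the extended complexes. Moreover, there are a group $A$ of permutations of the labelled ends and a homeomorphism $\Sigma(\cH)\cong(\cH')^{trop}/A$ that is linear on cones.
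\end{theorem}

Thus the skeleton of every such Hurwitz space is a moduli space of ordinary tropical admissible covers, with ends labelled up to a permutation group. The spaces $\cH'$ are in fact cofinal among all finite covers.

\begin{corollary}\label{cor:cofinal}
For $h\le1$, every connected finite \'etale cover of $\cM_{h,n}$ is dominated by a connected Hurwitz space for which $trop_\Sigma$ is an isomorphism.
\end{corollary}

One cannot always take $\cH'=\cH$; see Example~\ref{ex:trigonal}. Nor can one ask that $\cH'$ be a full Hurwitz space, by our second result, which holds in every target genus.

\begin{theorem}\label{thm:full}
Consider $trop_\Sigma$ for the full space $\cH_{g\to h,d}(\vec\mu)$, assumed nonempty.
\begin{enumerate}[(i)]
\item If $d\le2$, it is an isomorphism for all $h$ and $\vec\mu$.
\item Among all triples $(h,d,\vec\mu)$ with $d\ge3$ and $n$ arbitrary, it is an isomorphism for only finitely many.
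\end{enumerate}
\end{theorem}

Two questions are left open. We do not know whether Theorem~\ref{thm:virtual} holds for $h\geq2$. Our induction on $n\ge1$ works in every genus, but we can start it only for $h\le1$. We also do not list the exceptions in Theorem~\ref{thm:full}(ii), since the proof uses an asymptotic character bound. Exceptions do exist, again by Example~\ref{ex:trigonal}.

\subsection{Context and motivation}
Two sources of non-injectivity are identified in \cite{CMR}: a dual graph determines neither the covers at its vertices nor the way in which they are glued and smoothed. The known remedy is to add this information to the tropical object. Glynn \cite{Glynn} decorates trees with permutations, up to Hurwitz equivalence, and so obtains a complex isomorphic to the skeleton when $h=0$. Decorated graphs for arbitrary target genus are studied in \cite{Arb}. Theorem~\ref{thm:virtual} keeps the tropical objects of \cite{CMR} and shows that the dual graph of a suitable larger cover already contains the missing information. Special cases of Theorem~\ref{thm:full}(i) are known from \cite{BCK}, for $h=0$, and from \cite{EHRSY}, for unramified covers.

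The space $\cH'$ is in effect an iterated universal source curve. The use of point pushing to realize covers of moduli spaces by Hurwitz spaces comes from the proofs of the congruence subgroup property by Diaz, Donagi and Harbater \cite{DDH} and by Asada \cite{Asada}. We combine it with the description, due to Kent, Leininger and Schleimer \cite{KLS}, of the fibres of a forgetful map as trees. The new difficulty is that enlarging a cover to separate cones also enlarges the Hurwitz space, which creates new cones to separate. We arrange for this process to stop at a finite level. The limit over all covers is related to Boggi's work on the procongruence curve complex \cite{Boggi}, which we do not use.

\section{Combinatorial constructions}

\subsection{Multicurves and dual graphs}
Let $S=S_{h,n}$ be an oriented surface of genus $h$ with punctures $p_1,\dots,p_n$, and let $\Mod(S)$ be its pure mapping class group. We refer to \cite{FM} for Dehn twists and point pushing. A \emph{cover} $Y\to S$ is finite, connected and unramified. Its punctures are labelled, and $K_Y\subset\pi_1(S)$ is the corresponding subgroup. We call $Y$ \emph{invariant} if $K_Y$ is normal and preserved by $\Mod(S)$. Put
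\[
\Gamma(Y)=\{\varphi\in\Mod(S):\ \varphi\text{ has a lift to }Y\text{ fixing every puncture}\}.
\]

A \emph{multicurve} $\sigma$ is a possibly empty set of disjoint, pairwise non-isotopic essential simple closed curves, taken up to isotopy. Its \emph{pieces} are the components of its complement. If the curves have positive weights, the dual graph $S_\sigma$ is a stable tropical curve, with a leg for each puncture.

Let $Y_\sigma$ be the dual graph of the preimage of $\sigma$ in $Y$. A degree $m$ lift of a curve of weight $\ell$ gives an edge of length $\ell/m$ and expansion factor $m$. Then $Y_\sigma\to S_\sigma$ is a tropical admissible cover. We write $Y_\sigma\cong Y'_{\sigma'}$ for an isomorphism of tropical admissible covers that respects the labels.

\begin{proposition}\label{prop:model}
The points of the skeleton are the $\Mod(S)$-orbits of pairs $(Y,\sigma)$, where $Y$ is a labelled cover with profiles $\vec\mu$ and $\sigma$ is a weighted multicurve. The map $trop_\Sigma$ sends $(Y,\sigma)$ to $Y_\sigma\to S_\sigma$. If $\cH(Y)$ is the component containing $Y$, then $\Sigma(\cH(Y))$ is the set of weighted multicurves modulo $\Gamma(Y)$.
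\end{proposition}

\begin{proof}
This description is standard; compare \cite{Glynn}. The coarse space of the compactification of $\cH(Y)$ is the quotient of augmented Teichm\"uller space by $\Gamma(Y)$ \cite{HV}. Its strata correspond to orbits of multicurves, and the monodromy of a stratum on the boundary branches is the action of the stabilizer on the curves. By \cite[Proposition~6.2.6]{ACP}, the skeleton is the union of the open cones of the strata, each taken modulo monodromy. We use the edge lengths of the target as coordinates on these cones. The admissible covers in the stratum of $\sigma$ arise by pinching $\sigma$ and its preimage, which gives the formula for $trop_\Sigma$.
\end{proof}

If the face morphism $trop_\Sigma$ is injective, it matches both the cones and their self-identifications. It is then an isomorphism, and so is its extension. It therefore suffices to study injectivity.

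\subsection{Matchings}
Assume $n\ge1$. We need to know when an isomorphism of dual graphs descends to an intermediate cover. The \emph{cells} of a graph are its vertices and its flags, that is, its half-edges and legs.

\begin{definition}
A \emph{matching} between $Y_\sigma$ and $Y_{\sigma'}$, over a graph isomorphism $\alpha\colon S_\sigma\to S_{\sigma'}$, is a relation between their cells with the following properties.
\begin{enumerate}[(i)]
\item Related cells lie over cells that correspond under $\alpha$. Each leg is related to the leg with the same label, and to no other.
\item If two flags are related, then so are their vertices, and so are their opposite flags.
\item If two vertices are related, every flag at either one is related to some flag at the other.
\end{enumerate}
The cover $Y$ is \emph{rigid} if, for every $\sigma$, equality is the only matching of $Y_\sigma$ with itself.
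\end{definition}

Inverses and composites of matchings are matchings. Since the graphs are connected, every cell is related to some cell. Given a map of covers $T\to Y$, the image of a matching for $T$ is a matching for $Y$, because a flag at a vertex of $Y_\sigma$ lifts to each vertex above it.

\begin{lemma}\label{lem:descent}
Let $T\to Y$ be a map of covers of $S$, with $Y$ Galois and rigid. If $T_\sigma\cong T_{\sigma'}$, then $Y_\sigma\cong Y_{\sigma'}$.
\end{lemma}

\begin{proof}
The isomorphism gives a matching $R$ between $Y_\sigma$ and $Y_{\sigma'}$, over an isomorphism of tropical curves. Both $R^{-1}R$ and $RR^{-1}$ are equality, so $R$ is a graph isomorphism, and it is the only matching. Its conjugate by a deck transformation is also a matching, so $R$ is equivariant. Hence $R$ preserves the orders of the stabilizers of cells. These are the expansion factors and local degrees, and together with the target they determine the lengths and genera.
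\end{proof}

\subsection{Two facts about free groups}\label{sec:free}
For a finitely generated free group $F$, let $V_m(F)$ be the intersection of the kernels of all homomorphisms to groups of order at most $m$. It has finite index, and it lies in any given finite index subgroup once $m$ is large. Every homomorphism $F\to F'$ sends $V_m(F)$ into $V_m(F')$.

By Hall's theorem \cite{Hall}, a finitely generated subgroup $P\subset F$ is an intersection of finite index subgroups. Hence, given $x\notin P$ and a finite index subgroup $P'\subset P$, all sufficiently small normal subgroups $K$ of finite index satisfy $x\notin PK$ and $P\cap K\subset P'$.

\section{Hurwitz spaces whose skeleton is tropical}

\begin{definition}
An invariant cover $Y\to S$ is \emph{good} if:
\begin{enumerate}[(G1)]
\item only the identity deck transformation fixes every puncture;
\item $Y$ is rigid;
\item $Y_\sigma\cong Y_{\sigma'}$ implies $\sigma'\in\Gamma(Y)\sigma$, for all weighted multicurves $\sigma,\sigma'$.
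\end{enumerate}
We say that $S$ has \emph{enough good covers} if each of its covers is dominated by a good one.
\end{definition}

Condition (G3) says that $trop_\Sigma$ is injective on $\Sigma(\cH(Y))$. The other two conditions are needed for the induction. Under (G1), a lift that fixes every puncture commutes with the deck group, since each commutator is a deck transformation fixing every puncture.

The surface $S_{0,3}$ has enough good covers. It has no essential curves, and the covers given by $V_m(\pi_1S_{0,3})$ satisfy (G1): killing one basis element shows that the loops around $p_1$ and $p_2$ generate subgroups of the deck group with trivial intersection.

\subsection{Adding a marked point}

\begin{proposition}\label{prop:step}
Let $h\ge 0$ and $n\ge1$, with $2h-2+n>0$. If $S_{h,n}$ has enough good covers, then so does $S_{h,n+1}$.
\end{proposition}

\begin{proof}
Write $S=S_{h,n}$ and $S^+=S\setminus\{q\}$. For a cover $Y$ of $S$, let $Y^+$ be its restriction to $S^+$, with group $K_Y^+$. If $Y$ is invariant, so is $Y^+$. For a multicurve $\sigma$ on $S^+$, a \emph{$q$-vertex} is a vertex lying over the piece that contains $q$.

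Filling in $q$ turns a weighted multicurve $\sigma$ into a weighted multicurve $\bar\sigma$ on $S$. A curve that becomes peripheral is deleted, and two curves that become parallel are merged, their weights being added.

\smallskip\noindent\emph{Step 1: an auxiliary cover.} There is an invariant cover $Z\to S$ such that every graph $Z^+_\sigma$ has the following properties.
\begin{enumerate}[(Z1)]
\item No edge joins a $q$-vertex to itself. A neighbour of a $q$-vertex is either a $q$-vertex or is adjacent to at least two $q$-vertices.
\item Every edge at a $q$-vertex $y$ begins a path that reaches a leg over $p_1$ without returning to $y$.
\end{enumerate}

Indeed, $Z^+_\sigma$ is the quotient by $K_Z$ of the tree dual to the preimage of $\sigma$ in the universal cover of $S$. This tree satisfies (Z1), since a vertex that is not a $q$-vertex has infinitely many flags over each flag below it. It satisfies (Z2), since the cusps over $p_1$ are dense in the circle at infinity.

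There are finitely many $\Mod(S^+)$-orbits of multicurves, and each tree has finitely many $\pi_1(S)$-orbits of flags. So both properties pass to the quotient provided that finitely many specified pairs of distinct $q$-vertices remain distinct. Vertex stabilizers are finitely generated, so Section~\ref{sec:free} provides such a $K_Z$.

\smallskip\noindent\emph{Step 2: the construction.} Fix a cover of $S^+$. Put $K=K_Z^+$ and $V=V_m(K)$, with $m$ so large that the invariant cover $U\to S^+$ with group $V$ dominates the given one.

For a piece, curve or puncture $x$ of $(S^+,\sigma)$, let $\pi_x\subset\pi_1(S^+)$ be its group, and let $N_x$ be the kernel of $\pi_x\to\pi_1(S)$. This kernel is trivial unless $x$ is $q$ or the piece containing $q$. In those cases it is generated by loops around $q$.

It is convenient to replace $p_1,\dots,p_n$ by boundary circles, with $q$ in a collar of the first. The complement $S'$ of this collar is a copy of $S$. Say that a mapping class fixing the boundary is \emph{trivial on} a cover if it has a lift that fixes all boundary points and all punctures. The classes trivial on $U$ form a subgroup of finite index.

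Choose a good cover $Y\to S$ that dominates $Z$ and is so large that:
\begin{enumerate}[(Y1)]
\item $\pi_x\cap K_Y^+\subset N_x\cdot(\pi_x\cap V)$ for all $\sigma$ and $x$;
\item pushing $q$ along any loop in $K_Y$ is trivial on $U$;
\item $Y$ dominates every component of the restriction of $U$ to $S'$.
\end{enumerate}
Each condition holds once $K_Y$ is small enough. For (Y1), apply Section~\ref{sec:free} to the images of $\pi_x\cap V\subset\pi_x$ in $\pi_1(S)$. By invariance, only finitely many $(\sigma,x)$ need to be considered.

Let $T\to S^+$ be the invariant cover with $K_T=V\cap K_Y^+$. It dominates $U$, and we show that it is good.

\smallskip\noindent\emph{Step 3: stabilizers.} The deck group $M=K_Y^+/K_T$ of $T\to Y^+$ embeds in $K/V$. By (Y1), the stabilizer $M_c$ of a cell $c$ of $T_\sigma$ over $x$ is the image of a conjugate of $N_x$. So $M$ acts freely on all cells other than the $q$-vertices and the legs over $q$.

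This proves (G1). A deck transformation of $T$ that fixes a puncture over $q$ lies in $M$, and if it also fixes a puncture over $p_1$ it is trivial.

We claim that
\begin{equation}\label{eq:disjoint}
M_w\cap M_{w'}=1\quad\text{if the $q$-vertices $w,w'$ of $T_\sigma$ have distinct images $y,y'$ in $Z_\sigma^+$.}
\end{equation}
Regard $y$ as a subsurface of $Z^+$, and fill in all punctures over $q$ that lie outside $y$. By (Z2), every complementary component of $y$ still contains a puncture. The resulting surface therefore retracts onto the union of $y$ with some arcs, so $\pi_1(y)$ is a free factor of its fundamental group.

We obtain a retraction $K\to\pi_1(y)\subset K$ that kills the loops around the filled punctures. It preserves $V$, and so induces an endomorphism of $K/V$. For a suitable base point, this endomorphism is the identity on $M_w$ and kills $M_{w'}$. This proves \eqref{eq:disjoint}.

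\smallskip\noindent\emph{Step 4: rigidity.} The graph $Y^+_\sigma$ is obtained from $Y_{\bar\sigma}$ by attaching legs along the preimage of one point of $S_{\bar\sigma}$, subdividing edges or legs if necessary. A new vertex has exactly one flag over each of the two old directions. Hence a self-matching of $Y^+_\sigma$ restricts to a self-matching of $Y_{\bar\sigma}$, which is equality. Each new flag is a leg or is opposite to an old flag, so $Y^+$ is rigid.

Now let $\sim$ be a self-matching of $T_\sigma$. Its image on $Y^+_\sigma$ is equality, so related cells differ by an element of $M$. A $q$-vertex carries a leg, so it is related only to itself.

Suppose that $u\sim au$, where $a\in M$ and $u$ is a vertex but not a $q$-vertex. Each flag $f$ at $u$ is related to some flag $a'f$ at $au$. Then $a'u=au$, so $a'=a$. Thus the relation $c\sim ac$ propagates, with the same $a$, along any path until it reaches a $q$-vertex. That vertex is then fixed by $a$.

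Start with $c\sim ac$, where $c$ is neither a leg nor a $q$-vertex, and follow a path until it first reaches a $q$-vertex $w$. Let $u$ be the other end of the last edge. If $u$ is a $q$-vertex, put $w'=u$. Otherwise, use (Z1) to choose a $q$-vertex $w'$ adjacent to $u$ whose image in $Z^+_\sigma$ differs from that of $w$. In both cases $w$ and $w'$ have distinct images, and $a\in M_w\cap M_{w'}$. By \eqref{eq:disjoint}, $a=1$. This proves (G2).

\smallskip\noindent\emph{Step 5: elements of $\Gamma(T)$.} A class that is trivial on both $U$ and $Y^+$ is trivial on $T$. Indeed, the product of the two lifts fixes the boundary of the fibre product, so it preserves the component $T$. It fixes the punctures over $q$ because $Y^+$ is unramified there. We draw two consequences.

(a) \emph{Pushing $q$ along a loop in $K_Y$ gives an element of $\Gamma(T)$.} Such a push is trivial on $Y^+$ since $K_Y$ is normal, and on $U$ by (Y2).

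(b) \emph{Every $\varphi\in\Gamma(Y)$ is the image of an element of $\Gamma(T)$.} Represent $\varphi$ by a homeomorphism fixing the boundary. Its label-preserving lift to $Y$ commutes with the deck group, so it rotates all circles over $p_i$ by the same amount. After composing with boundary twists, we obtain a representative that is trivial on $Y$. Take this representative on $S'$, and extend it by the identity over the collar. The extension is trivial on $Y^+$. Over $S'$, its lift descends to every quotient of $Y$, so the extension is trivial on $U$ by (Y3).

\smallskip\noindent\emph{Step 6: injectivity.} Suppose that $T_\sigma\cong T_{\sigma'}$. Lemma~\ref{lem:descent} gives $Y^+_\sigma\cong Y^+_{\sigma'}$. Forgetting the legs over $q$ and stabilizing gives $Y_{\bar\sigma}\cong Y_{\bar\sigma'}$. By (G3) for $Y$ and by (b), we may move $\sigma$ by an element of $\Gamma(T)$ and assume that $\bar\sigma=\bar\sigma'$.

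Let $\cT$ be the metric tree dual to the preimage of $\bar\sigma$ in the universal cover of $S$, with a ray for each cusp. We use it to parametrize the weighted multicurves over $\bar\sigma$; compare \cite{KLS}. Thicken each curve of $\bar\sigma$ to an annulus whose width is its weight, and each puncture to a half-infinite annulus. A point of the universal cover is a path starting at $q$. Moving $q$ along this path, and dividing the annulus in which it lands (if any), gives a weighted multicurve on $S^+$. This multicurve depends only on the image of the point in $\cT$. Every multicurve over $\bar\sigma$ arises in this way, and the action of $\pi_1(S)$ corresponds to point pushing.

Let $t,t'\in\cT$ give $\sigma,\sigma'$. Their images in $\cT/K_Y=Y_{\bar\sigma}$ are the points at which the leg labelled by the base point of $Y$ is attached. So the isomorphism $Y^+_\sigma\cong Y^+_{\sigma'}$ induces an automorphism of the tropical cover $Y_{\bar\sigma}$ that carries the first image to the second. Since $Y$ is rigid, this automorphism is the identity. Hence $t'\in K_Yt$, and (a) gives $\sigma'\in\Gamma(T)\sigma$. This proves (G3).
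\end{proof}

\subsection{The once-punctured torus}

\begin{proposition}\label{prop:torus}
The surface $S_{1,1}$ has enough good covers.
\end{proposition}

\begin{proof}
The surface $X=(\RR^2\setminus\ZZ^2)/2\ZZ^2$ covers both $S_{1,1}=(\RR^2\setminus\ZZ^2)/\ZZ^2$ and the four-punctured sphere $Q=X/{\pm1}$. The essential curves on both surfaces are indexed by slopes, and curves of the same slope have isotopic preimages in $X$. Mapping classes of both surfaces have affine representatives. The group $F=\Mod(Q)$ is free of rank two, and pushing any puncture $p_j$ identifies it with $\pi_1(Q\cup p_j)$.

Given a cover of $S_{1,1}$, choose a characteristic cover $U\to Q$ that dominates both it and $X$. Let $m\ge\deg(U/Q)$ and $N=\operatorname{lcm}(1,\dots,m)$. The group $F/V_m(F)$ has exponent $N$ and surjects onto $(\ZZ/N)^2$. Let $B_j\to Q$ be the restriction of the cover of $Q\cup p_j$ defined by $V_m$, and define $Y$ by
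\[
K_Y=K_U\cap K_{B_1}\cap\dots\cap K_{B_4}\ \supset\ V_m(\pi_1Q).
\]
Every homeomorphism of $Q$ preserves $K_Y$, so every affine map of $X$ lifts to $Y$. Hence $Y$ is an invariant cover of $S_{1,1}$. We show that it is good for large $m$.

(G1). A deck transformation that fixes all punctures acts trivially on $X$, so it is a deck transformation over $Q$. It is then a power $g_1^a$ of a loop around $p_1$. It is trivial on $B_2$, which is unramified at $p_2$. Hence $N$ divides $a$, and $g_1^a\in K_Y$.

(G2). Let an essential curve $\gamma$ cut $Q$ into pairs of pants $P$ and $P'$. Suppose that $x\in\pi_1P$ and $x'\in\pi_1P'$ agree modulo $K_Y$. Filling a puncture $p_j$ of $P'$ identifies $\pi_1P$ with $\pi_1(Q\cup p_j)$ and sends $x'$ to a power $\gamma^a$. So $x\gamma^{-a}\in V_m(\pi_1P)\subset K_Y$.

The stabilizers of two adjacent vertices therefore meet in the stabilizer of the edge, so the bipartite graph $Y_\gamma$ has no multiple edges. Every vertex carries a leg. A self-matching over $S_{1,1}$ is thus equality on vertices, and hence on flags.

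(G3). We first show that, for large $m$, every element of $V_m(F)$ has a lift to $Y$ that fixes all punctures. Replace the punctures of $Q$ by boundary circles. The mapping class group relative to the boundary is a central extension of $F$ by the group $\ZZ^4$ of boundary twists. Pushing the $j$th circle parallel to a framing of $Q\cup p_j$ gives a homomorphic section $s_j$, and $s_j(V_m(F))$ is trivial on $B_j$.

Two of these sections differ by a homomorphism $F\to\ZZ^4$, which sends $V_m(F)$ into $N\ZZ^4$. The $N$th powers of boundary twists are trivial on every $B_j$. So $s_1(V_m(F))$ is trivial on all four $B_j$. For large $m$ it is also trivial on $U$, and hence on $Y$.

Now suppose that $Y_\sigma\cong Y_{\sigma'}$ over $S_{1,1}$. We may assume that $\sigma,\sigma'$ are single curves, necessarily of equal weight. Let $\gamma,\gamma'$ be the curves of the same slopes on $Q$. As in Step~6 above, they correspond to cusps of the universal cover of $Q\cup p_4$. The image of such a cusp in $B_4$ is the unique puncture, not over $p_4$, that shares a vertex with the base puncture over $p_4$. It is therefore determined by the way in which the legs of $Y_\gamma$ are distributed among the vertices.

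So the two cusps have the same image, and $\gamma'=\varphi\gamma$ for some $\varphi\in V_m(F)$. The affine representative of $\varphi$ has a lift to $Y$ that fixes all punctures. This lift induces an affine map of $X$, which descends to $S_{1,1}$. We obtain an element of $\Gamma(Y)\subset\Mod(S_{1,1})$ that carries $\sigma$ to $\sigma'$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:virtual} and Corollary~\ref{cor:cofinal}}
By the case of $S_{0,3}$ and Propositions~\ref{prop:step} and~\ref{prop:torus}, the surface $S=S_{h,n}$ has enough good covers whenever $h\le1$.

Write $\cH=\cH(Y)$, choose a good cover $T$ dominating $Y$, and put $\cH'=\cH(T)$. A lift to $T$ that fixes all punctures commutes with the deck group, so it descends to a lift to $Y$ that fixes all punctures. Thus $\Gamma(T)\subset\Gamma(Y)$, and passing to the quotient cover defines a finite \'etale map $\cH'\to\cH$. By (G3) and Proposition~\ref{prop:model}, $trop_\Sigma$ is an isomorphism for $\cH'$.

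Let $A$ be the group of permutations of the punctures of $T$ induced by all lifts of elements of $\Gamma(Y)$. For $\varphi\in\Gamma(Y)$, the tropical cover $T_{\varphi\sigma}$ is obtained from $T_\sigma$ by relabelling according to any lift of $\varphi$. So the $A$-orbits in $(\cH')^{trop}$ correspond to the $\Gamma(Y)$-orbits of weighted multicurves. These are the points of $\Sigma(\cH)$, which proves Theorem~\ref{thm:virtual}.

For $h\le1$, every finite index subgroup of $\Mod(S)$ contains the kernel of the outer action on some finite characteristic quotient of $\pi_1(S)$ \cite{DDH,Asada}. If $T$ is a good cover dominating the corresponding cover, then $\Gamma(T)$ lies in this kernel, again because its lifts commute with the deck group. This proves Corollary~\ref{cor:cofinal}. \qed

\section{The full Hurwitz space}

Call $(h,d,\vec\mu)$ \emph{exact} if the full Hurwitz space is nonempty and $trop_\Sigma$ is injective on its skeleton. Every isomorphism $S_\sigma\to S_{\sigma'}$ of tropical curves is induced by a mapping class. By Proposition~\ref{prop:model}, exactness is therefore equivalent to the following condition; for necessity, give the curves distinct weights.

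\begin{itemize}
\item[$(*)$] If $Y,Y'$ have profiles $\vec\mu$, and $Y_\sigma\cong Y'_\sigma$ over the identity of $S_\sigma$, then some mapping class fixing each curve of $\sigma$ lifts to a label-preserving homeomorphism $Y\to Y'$.
\end{itemize}

In particular, the Hurwitz space of an exact datum is connected.

The \emph{passport} of a cover of a piece is the list of its profiles over the punctures and boundary circles. We repeatedly replace a component over a piece by another connected cover with the same passport. This does not change $Y_\sigma$.

\subsection{Proof of Theorem~\ref{thm:full}(i)}
The case $d=1$ is immediate. Let $d=2$, and fix an isomorphism $Y_\sigma\cong Y'_\sigma$ as in $(*)$. Over each piece $P$, we look for a homeomorphism of the covers that lies over a pure mapping class of $P$ and induces the prescribed bijection on boundary circles and punctures. This is clear if the covers of $P$ are trivial, so suppose that they are connected.

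Call a hole of $P$ \emph{odd} or \emph{even} according as it has one or two preimages. The mapping class group of $P$ is transitive on the nonzero classes in $H^1(P;\ZZ/2)$ with given odd holes. If there is no odd hole, this follows from the transitivity of the symplectic group on nonzero vectors. Otherwise, pushing an odd hole along a loop adds the Poincar\'e dual of that loop.

Next, pushing an even hole along a loop with nontrivial monodromy exchanges its two preimages and fixes those of all other holes. So every prescribed bijection is realized.

The resulting homeomorphisms fit together along the even curves. Along an odd curve they agree up to a half turn of the preimage, which is corrected by a Dehn twist. This proves $(*)$. \qed

\subsection{Covers of a pair of pants}
Call a passport \emph{sparse} if no part occurs more than four times in any one profile.

\begin{lemma}\label{lem:count}
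There is a constant $B$ such that every sparse passport of degree $m>B$ that is realized by a cover of a pair of pants is realized by at least three non-isomorphic connected covers.
\end{lemma}

\begin{proof}
Let the passport be $(\lambda^1,\lambda^2,\lambda^3)$. Let $z$ be the product of the orders of the three centralizers in the symmetric group $\mathfrak S_m$. By the Frobenius formula, the number of possibly disconnected covers, each weighted by $1/|\mathrm{Aut}|$, is
\[
\frac{m!}{z}\sum_\chi\frac{\chi(\lambda^1)\chi(\lambda^2)\chi(\lambda^3)}{\chi(1)}.
\]
We use two published estimates. A permutation with $m^{o(1)}$ cycles of length less than $4$ satisfies $|\chi|\le\chi(1)^{1/4+o(1)}$ for all irreducible $\chi$ \cite[Theorem~1.2]{LaS}. For fixed $s>0$, the sum $\sum_\chi\chi(1)^{-s}$ tends to $2$ \cite[Theorem~1.1]{LiS}.

Each of the two linear characters contributes $1$, so the weighted number is $(2+o(1))\,m!/z$. The same estimates bound it by $O(m!/z)$ for all sparse passports of all degrees.

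The number of subsets of the parts of $\lambda^i$ with sum $j$ is at most the coefficient of $t^j$ in $\prod_k(1+t^k)^4$, which is at most $e^{c\sqrt j}$ for an absolute constant $c$. Split a disconnected cover into covers of degrees $j$ and $m-j$, and apply the upper bound to both. The disconnected covers then contribute
\[
O\Big(\frac{m!}{z}\sum_{1\le j\le m/2}e^{3c\sqrt j}\binom mj^{-1}\Big)=o(m!/z),
\]
by dominated convergence, since $\binom mj\ge2^j$. Finally, each profile has $O(\sqrt m)$ parts, so $m!/z\to\infty$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $Y$ have an exact datum. Let $P\subset S$ be a pair of pants containing a puncture, and let $W$ be a component of $Y$ over $P$. As a connected cover with labelled punctures, $W$ is determined by its labelled passport, except that there may be two possibilities when $(h,n)=(1,1)$. At most four punctures of $W$ over a given $p_i$ have the same index.
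\end{lemma}

\begin{proof}
Replace $W$ by $W'$, and apply $(*)$ with $\sigma=\partial P$. The mapping class preserves $P$, and its lift carries $W$ to $W'$ because of the labels. It preserves each hole of $P$, and so is trivial on $P$, unless two boundary circles of $P$ are the same curve. In that case $(h,n)=(1,1)$, and it may exchange them.

Now relabel $k$ punctures of the same index over $p_i$. By the first assertion, $\mathrm{Aut}(W)$ induces on them a subgroup of index at most two in $\mathfrak S_k$. Stabilizers of punctures in $\mathrm{Aut}(W)$ are cyclic, so the alternating group on $k-1$ letters is cyclic. Hence $k\le4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:full}(ii), part one: bounding the degree}
Let $(h,d,\vec\mu)$ be exact, with $d\ge3$. If $n=0$, then $\pi_1(S)$ surjects onto a free group of rank two. So there are covers with cyclic monodromy and covers with monodromy $\mathfrak S_d$, and the Hurwitz space is disconnected. Hence $n\ge1$.

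\subsubsection{Targets of positive genus}\label{sec:necklace}
A passport over the sphere that contains $(d)$ is realized whenever its total ramification is even and at least $2d-2$ \cite[Proposition~5.2]{EKS}. This applies to $(\mu^i,(d),(d))$ if $\mu^i$ is the type of an even permutation, and to $(\mu^i,(d),(d-1,1))$ otherwise.

The number of odd $\mu^i$ is even. So these covers can be glued in a cycle, starting with the even $\mu^i$, to give a cover of $S_{1,n}$. Attach $h-1$ further handles with trivial monodromy. The pair of pants at $p_1$ carries a connected cover of degree $d$, whose passport is sparse by Lemma~\ref{lem:vertex}. Lemmas~\ref{lem:count} and~\ref{lem:vertex} give $d\le B$.

\subsubsection{Targets of genus zero}
For $n=3$, the same two lemmas give $d\le B$. Let $n\ge4$. In what follows, \emph{bounded} means bounded by an absolute constant.

A \emph{chain} is a pants decomposition whose dual tree is a path. Every essential curve belongs to a chain, and so does every pair of pants containing a puncture. Over a chain, each component $W$ has a labelled puncture. Let $A_W$ be the cyclic group of automorphisms of $W$ that fix its labelled punctures. Condition $(*)$ has the following consequence.

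\begin{itemize}
\item[$(**)$] Two ways of gluing the components $W$ that give isomorphic connected tropical covers differ by an element of $\prod_WA_W$ and by Dehn twists.
\end{itemize}

\emph{Every $W$ has degree at most $B$.} Suppose that $W$ has $k$ boundary circles of equal degree over a curve. Permuting them before gluing does not change the tropical cover. By $(**)$, each such permutation is a product of one induced by $A_W$ and one induced by the product of the groups $A_{W'}$ on the other side of the curve. So $\mathfrak S_k$ is a product of two abelian subgroups. By It\^o's theorem \cite{Ito}, such a product is metabelian, so $k\le3$. The passport of $W$ is therefore sparse, and Lemmas~\ref{lem:count} and~\ref{lem:vertex} apply.

\emph{Over each pair of pants, a bounded number of the $W$ have positive genus.} Otherwise $B+1$ of them are isomorphic, ignoring labels. Replace these by a connected cover of one of them that has degree $B+1$ and is unramified at all holes. The result is a connected cover of $S$ with profiles $\vec\mu$, and it violates the bound just proved.

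\emph{The monodromy along an essential curve $\gamma$ moves a bounded number of sheets.} Put $\gamma$ in a chain, and let $\mathcal E$ consist of $\gamma$ and its at most two neighbouring curves. Call two edges \emph{parallel} if they have the same endpoints and the same expansion factor.

We may assume that the number of parallel pairs over $\mathcal E$ is bounded. Indeed, the valences are bounded. So if there are many parallel pairs, there are two of them, over the same curve and with the same expansion factor, whose endpoints $(u,u')$ and $(w,w')$ are not joined crosswise. Reglue one edge from each pair so as to join $u$ to $w'$ and $w$ to $u'$. This preserves connectedness and all expansion factors, and reduces the number of parallel pairs.

Now let $W$ range over the components adjacent to $\mathcal E$. Let $L_W$ be the number of permutations of the boundary circles of $W$ over $\mathcal E$ that preserve their degrees and their images. Let $m_e$ be the expansion factor of an edge $e$. Consider the gluings over $\mathcal E$ that give the same tropical cover. Their number is $\prod_em_e\prod_WL_W$, divided by the product of the factorials of the sizes of the parallel classes. Each Dehn twist acts on them with order at most $B!$. So $(**)$ gives, with $C_1$ bounded,
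\begin{equation}\label{eq:gluing}
\prod_{e\text{ over }\mathcal E}m_e\ \prod_WL_W\ \le\ C_1\prod_W|A_W|.
\end{equation}

The components of positive genus contribute a bounded factor on the right. Suppose that $W$ has genus zero and $A_W\ne1$. Then $A_W$ is a group of rotations of the sphere. It fixes two points, at least one of which is a labelled puncture, and it acts freely elsewhere. If it moves a boundary circle over $\mathcal E$, then $|A_W|\le L_W$.

Otherwise $W$ has exactly one labelled puncture and exactly one boundary circle $e$ over $\mathcal E$, and $|A_W|\le m_e$. A pair of pants adjacent to $\gamma$ has either two punctures or two boundary curves in $\mathcal E$. So in this case $W$ is the outer endpoint of $e$, and $e$ does not lie over $\gamma$.

Cancelling these factors in \eqref{eq:gluing} shows that $\prod_{e\text{ over }\gamma}m_e\le C$, with $C$ bounded. Hence the monodromy along $\gamma$ moves at most $C$ sheets.

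\emph{The degree is bounded.} Let $g_1\cdots g_n=1$ be the monodromy of a cover. For $I\subset\{1,\dots,n\}$, let $g_I$ be the ordered product of the $g_i$ with $i\in I$. If $2\le|I|\le n-2$, this is the monodromy along an essential curve, so it moves at most $C$ sheets.

Suppose that $n=4$. Considering $g_1g_2$, $g_1g_3$ and $g_2g_3$ shows that $g_1^{\pm1},g_2^{\pm1},g_3^{\pm1}$ all agree outside a bounded set. For all but a bounded number of sheets $x$, the set $\{x,g_1x\}$ is then invariant under the monodromy. Since $d\ge3$, transitivity bounds $d$.

Suppose that $n\ge5$. Comparing $g_I$ with $g_{I\setminus\{i\}}$ for $|I|=3$ shows that each $g_i$ moves at most $2C$ sheets. The same then holds for every $g_I$. Given a sheet $x$, let $g_i$ be the first factor, in the order of application, that moves $x$. Changing whether $i$ belongs to $I$ changes $g_Ix$. So $x$ is moved by at least half of the $g_I$, and averaging over $I$ gives $d\le4C$.

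\subsection{Proof of Theorem~\ref{thm:full}(ii), part two: bounding $h$ and $n$}
Fix $d\ge3$, and consider an exact datum with $(h,n)\ne(1,1)$.

\emph{No profile is trivial.} Suppose that $\mu^1=(1^d)$. Consider a simple closed curve in $S\cup p_1$ whose monodromy has a cycle of length $m\ge3$. Place $p_1$ between two parallel copies of this curve. The resulting pair of pants carries a cyclic component with $(m-1)!$ inequivalent labellings, contrary to Lemma~\ref{lem:vertex}. So no cover with the given datum has such a curve, and the covers of Section~\ref{sec:necklace} show that $h=0$.

All $g_i$ and $g_ig_j$ now have order at most two, so the monodromy is abelian. The labels over $p_1$ turn it into a nontrivial homomorphism $H_1(S\cup p_1)\to\mathfrak S_d$, which is fixed by $\Mod(S)$. Relabelling conjugates this homomorphism, and $\mathfrak S_d$ has trivial centre. So the Hurwitz space is disconnected, a contradiction.

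\emph{A forbidden configuration.} Let $Q\subset S$ be a four-holed sphere bounded by four distinct essential curves, such that no other piece is a four-holed sphere bounded by the same curves. Suppose that the monodromy on $Q$ is one of the following:
\begin{itemize}
\item $(c,c^{-1},c,c^{-1})$, where $c$ has a cycle of length at least three;
\item $(u,u,v,v)$, where $d=4$ and $u,v$ are distinct double transpositions.
\end{itemize}
Replace it by $(c,c^{-1},c^{-1},c)$ or by $(u,v,u,v)$, respectively. The passports of the components do not change, but the two abelian covers of $Q$ are not isomorphic. A mapping class that fixes the four curves preserves $Q$ and acts trivially on $H_1(Q)$. This contradicts $(*)$.

\emph{The genus is at most three.} Suppose that $h\ge4$. Section~\ref{sec:necklace} provides a cover of $S_{h-3,n}$ with profiles $\vec\mu$. Form the connected sum with the double of a four-holed sphere carrying the monodromy $(c,c^{-1},c,c^{-1})$, where $c$ is a $d$-cycle. The result contains the forbidden configuration.

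\emph{The number of marked points is bounded.} If $n$ is large, some nontrivial conjugacy class $\mathcal C$ occurs a large number $t$ of times. We may take these punctures to be consecutive. Since $\mathcal C=\mathcal C^{-1}$, we have $\mathcal C^k\subset\mathcal C^{k+2}$, with equality for large $k$. For any $c_1,\dots,c_6\in\mathcal C$, we can therefore replace the $t$ local monodromies by a sequence in $\mathcal C$ that has the same product and begins with
\[
c_1,\dots,c_6,\ c_6^{-1},\dots,c_1^{-1},\quad\text{followed by }x,x^{-1}\text{ for every }x\in\mathcal C.
\]
The monodromy group can only grow, so the cover stays connected. Let $Q$ be bounded by the curves around the first, second and third pairs of punctures, and by the curve around all six.

If $\mathcal C$ is the class of double transpositions in $\mathfrak S_4$, choose the three pairs to have products $u,u,v$.

In every other case there are $a,b\in\mathcal C$ such that $c=ab$ has a $3$-cycle. For fixed point free involutions, use $(12)(34)(56)$ and $(23)(45)(61)$, extended in the same way to the remaining letters. For the other classes, there is a transposition $\tau$ whose support meets its image under $a$ in exactly one point, and we take $b=\tau a^{-1}\tau$. Choose the pairs $(a,b)$, $(b^{-1},a^{-1})$ and $(a,b)$.

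In both cases $Q$ carries the forbidden configuration. So $d$, $h$ and $n$ are all bounded, which proves Theorem~\ref{thm:full}. \qed

\begin{example}\label{ex:trigonal}
Take $h=0$, $d=3$ and simple branching. The labels are then canonical, and the Hurwitz space is connected.

For $n=4$, the branch map has degree four. Along an essential curve, one of the four covers has trivial monodromy. The other three have a $3$-cycle, and are permuted transitively by the Dehn twist. So $trop_\Sigma$ is an isomorphism, and this datum is one of the exceptions in Theorem~\ref{thm:full}(ii).

For $n=8$, put $a=(12)$ and $b=(23)$. The cover with monodromy $(a,b,b,a,a,b,b,a)$ contains the forbidden configuration. So $trop_\Sigma$ is not injective for the connected Hurwitz space of simply branched triple covers of genus two. By Theorem~\ref{thm:virtual}, this space has a finite \'etale cover by a connected Hurwitz space for which $trop_\Sigma$ is an isomorphism.
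\end{example}

\end{document}
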